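\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\PV{\operatorname{PV}}

\title{The winner between sums of dice is eventually periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two dice with integer faces are each rolled $n$ times, and the totals are
compared. For dice with equal means, Buhler, Gamst, Graham and Hales determined
the favourite for large $n$ from the first term of an Edgeworth expansion. They
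left open the residue classes of $n$ in which this term vanishes. We settle
that case. Unless the difference of the dice is symmetric, the advantage in each
class is asymptotic to $Cn^{-k-1/2}$, where $C\ne0$ and $k$ are given explicitly
by modified odd moments. Hence the pairwise results in any finite set of dice
are eventually periodic in $n$, and two dice that draw infinitely often draw
always. Arbitrarily many terms of the expansion can vanish, but their number is
at most quadratic in the range of the dice. Eventual periodicity can fail for
dice with real faces, and for unbounded integer variables with all moments
finite.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The rows of the $3\times3$ magic square give three dice,
\[
A=\{2,6,7\},\qquad B=\{1,5,9\},\qquad C=\{3,4,8\},
\]
each with three equally likely faces. With one roll each, $A$ beats $B$, $B$
beats $C$, and $C$ beats $A$. If each die is rolled twice and the totals are
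compared, all three results are reversed. Buhler, Graham and Hales \cite{BGH}
showed how far this can go: there are arbitrarily large sets of dice that
realize every tournament as the number of rolls varies. We ask what the sequence
of results can look like in the long run.

As in \cite{BGGH}, a \emph{die} is a bounded integer-valued random variable. Let
$A$ and $B$ be independent dice, let $A[n]$ and $B[n]$ be their totals in $n$
independent rolls, and define the \emph{tilt}
\begin{equation}\label{tilt}
T_n:=\P(A[n]>B[n])-\P(A[n]<B[n]).
\end{equation}
We say that $A$ wins, draws or loses at time $n$ when $T_n$ is positive, zero or
negative. If the means differ, the die with the larger mean wins for all large
$n$, by the law of large numbers. If $A-B$ is symmetric, meaning that it has the
same distribution as $B-A$, then the dice always draw.

Suppose therefore that $\E A=\E B$ and that $A-B$ is not symmetric. Let $\beta$
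be the \emph{span} of $A-B$, the greatest common divisor of the differences
between its values. Put
\begin{equation}\label{normalize}
X:=(A-B)/\beta,\qquad \sigma^2:=\E X^2,\qquad d:=\max X-\min X.
\end{equation}
The values of $X$ lie in $a+\Z$ for some $a\in\beta^{-1}\Z$. Writing $\{x\}$ for
the fractional part of $x$, let
\begin{equation}\label{cn}
c_n:=\begin{cases}\{na\}-\frac12,& na\notin\Z,\\ 0,& na\in\Z.\end{cases}
\end{equation}
The basic formula of \cite{BGH,BGGH}, a case of Esseen's lattice expansion
\cite{Esseen}, is
\begin{equation}\label{first}
T_n=-\sqrt{\frac2\pi}\;\frac{\frac16\E X^3+c_n\sigma^2}{\sigma^3}\;n^{-1/2}
+o\bigl(n^{-1/2}\bigr).
\end{equation}
The coefficient depends only on $n$ modulo $\beta$. When it is nonzero, it gives
the eventual winner in that residue class, and Buhler, Gamst, Graham and Hales
\cite{BGGH} proved explicit error bounds that show when this winner has taken
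over. They point out that the coefficient can vanish and that higher order
expansions are then needed, and they leave that case untreated.

The case arises for very simple dice. For $A=\{0,0,0,0,5\}$ against the constant
die $B=1$, the coefficient vanishes whenever $n\equiv3\pmod5$. In such a class,
\eqref{first} does not exclude infinitely many draws, or a winner that changes
irregularly forever. We show that neither can happen.

\begin{theorem}\label{T:dice}
Let $A$ and $B$ be independent dice with equal means, and suppose that $A-B$ is
not symmetric. Use the notation \eqref{tilt}--\eqref{cn}.
\begin{enumerate}
\item[(i)] For every residue class $r$ modulo $\beta$, there are a constant
$C_r\ne0$ and an integer $k_r$ with $0\le k_r<12d^2$ such that
\begin{equation}\label{main}
T_n=C_r\,n^{-k_r-1/2}\bigl(1+O(n^{-1})\bigr),\qquad n\equiv r\pmod\beta.
\end{equation}
\item[(ii)] There is a real number $c_*$ such that, for all large $n$,
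\begin{equation}\label{sign}
\sgn T_n=\sgn(c_*-c_n)\ne0 .
\end{equation}
\end{enumerate}
\end{theorem}

The numbers $C_r$ and $k_r$ are given in Theorem~\ref{T:tilt}.

\begin{corollary}\label{C:tournament}
For any finite set of dice, the table of pairwise wins, draws and losses at time
$n$ is an eventually periodic function of $n$. Two dice $A$ and $B$ draw for
infinitely many $n$ if and only if $A-B$ is symmetric, and then they draw for
every $n$.
\end{corollary}

\begin{remark}
No fixed number of Edgeworth terms suffices to prove this, since every
nonnegative integer occurs as $k_r$; see Theorem~\ref{T:order}. The corollary
also depends on both parts of the definition of a die. It is false for dice with
real faces (Example~\ref{E:real}), and for unbounded integer variables with all
moments finite (Example~\ref{E:smooth}).
\end{remark}

The difficulty is that the lattice corrections in the Edgeworth expansion might
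cancel the effect of asymmetry at every order. Our method is to absorb all the
lattice corrections into one change of variable, which does not depend on the
probabilities of the faces. The expansion then vanishes exactly when the moment
generating function is even in the new variable. The asymptotics come from the
imaginary axis, but we rule out this evenness on the real axis, by comparing the
points at which the function becomes infinite.

\section{Preliminaries}\label{S:prel}

\subsection{Notation}
A \emph{step} is a random variable $X$ with the following properties:
\begin{itemize}
\item $\E X=0$, and $X$ takes values in $a+\Z$ for some rational number $a$;
\item the differences between the values of $X$ generate $\Z$;
\item $f(t):=\E e^{tX}$ is finite for every real $t$.
\end{itemize}
The variable in \eqref{normalize} is a step. For any step, $f$ is entire and
$\sigma^2:=\E X^2>0$. Since $X$ takes both signs, $f(t)\to\infty$ as
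$t\to\pm\infty$. The second property gives
\begin{equation}\label{span}
|f(\ii u)|<1,\qquad 0<|u|\le\pi .
\end{equation}

Let $S_n$ be the sum of $n$ independent copies of $X$. It takes values in
$\Lambda:=na+\Z$, which depends only on $n$ modulo the denominator $b$ of $a$.
For real $c$, put
\begin{equation}
T_n(c):=\P(S_n>c)-\P(S_n<c).
\end{equation}
A threshold $c\notin\Lambda$ can be moved to the midpoint of the two
neighbouring points of $\Lambda$ without changing $T_n(c)$. It is therefore
enough to consider $c\in\Lambda\cup(\Lambda+\frac12)$, and we call such $c$
\emph{reduced}. The threshold $0$ reduces to $c_n$ in \eqref{cn}.

\subsection{An inversion formula}
For reduced $c$, define
\begin{equation}\label{K}
K(t):=e^{-ct}H(t),\qquad
H(t):=\begin{cases}1/\sinh(t/2),& c\in\Lambda+\frac12,\\
\coth(t/2),& c\in\Lambda.\end{cases}
\end{equation}
In both cases $H$ is odd, positive on $(0,\infty)$ and bounded on $[1,\infty)$.
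Moreover, $K(t)-2/t$ is analytic in a neighbourhood of the real axis.

The next formula is standard Fourier inversion. A version of it is the starting
point in \cite{BGGH}.

\begin{lemma}\label{L:inv}
If $X$ takes values in $a+\Z$, $\E|X|<\infty$, and $c$ is reduced, then
\begin{equation}\label{inv}
T_n(c)=\frac1{2\pi\ii}\PV\int_{-\ii\pi}^{\ii\pi}f(t)^nK(t)\dd t,
\end{equation}
where the integral is along the imaginary axis and the principal value is taken
at $0$.
\end{lemma}

\begin{proof}
The integral of the Dirichlet kernel gives
\[
\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\sin(yu)}{\sin(u/2)}\dd u=\sgn y,
\qquad y\in\Z+\tfrac12 .
\]
Averaging this at $y\pm\frac12$ gives
$\frac1{2\pi}\int_{-\pi}^\pi\sin(yu)\cot(u/2)\dd u=\sgn y$ for $y\in\Z$. Take
$y=S_n-c$. The integrands are $O(|y|)$, so we may take expectations under the
integral sign. This yields \eqref{inv}, because the cosine terms there are odd
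in $u$ and do not contribute.
\end{proof}

\section{The tilt and modified moments}\label{S:main}

\subsection{Modified moments}
Fix a residue class of $n$ modulo $b$ and a reduced threshold $c$. Define
\begin{equation}\label{z}
z(t):=t\exp\Bigl(\frac12\int_0^t\Bigl(K(u)-\frac2u\Bigr)\dd u\Bigr),
\qquad\text{so that}\qquad \frac{z'(t)}{z(t)}=\frac{K(t)}2 .
\end{equation}
Then $z(t)=t-ct^2+O(t^3)$. Let $\tau(z)=z+cz^2+O(z^3)$ be the inverse function
near $0$, and define polynomials $q_j$ by
\begin{equation}\label{q}
e^{x\tau(z)}=\sum_{j\ge0}q_j(x)z^j .
\end{equation}
The polynomial $q_j$ has leading term $x^j/j!$. Its coefficients are polynomials
in $c$ with rational coefficients, and are therefore rational. The
\emph{modified moments} of $X$ are $M_j:=\E q_j(X)$. Equivalently,
\begin{equation}\label{F}
F(z):=f(\tau(z))=\sum_{j\ge0}M_jz^j .
\end{equation}
The first ones are
\begin{equation}\label{M3}
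M_0=1,\qquad M_1=0,\qquad M_2=\tfrac12\sigma^2,\qquad
M_3=\tfrac16\E X^3+c\sigma^2 .
\end{equation}
The \emph{order} of $X$, for the given class and threshold, is the least odd $m$
with $M_m\ne0$. It is $\infty$ if there is no such $m$.

If $c=0$, then $z$ and $\tau$ are odd functions. In this case, for either choice
of $H$,
\begin{equation}\label{czero}
m=\inf\{j\text{ odd}:\E X^j\ne0\},\qquad\text{and}\qquad
M_m=\E X^m/m!\quad\text{if }m<\infty .
\end{equation}

\subsection{The main results}
Lattice Edgeworth expansions of every order are classical; see \cite{Esseen} and
\cite[Chapter VI]{Petrov}. Part (i) of the next theorem identifies their first
nonzero term at a fixed threshold, and part (ii) shows that there is such a
term.

\begin{theorem}\label{T:tilt}
Let $X$ be a step, and fix a residue class and a reduced threshold $c$.
\begin{enumerate}
\item[(i)] If the order is $m=2k+3<\infty$, then, as $n\to\infty$ in the class,
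\begin{equation}\label{asy}
T_n(c)=(-1)^{k+1}\sqrt{\frac2\pi}\;\frac{(2k+1)!!\,M_m}{\sigma^m}\;
n^{-k-1/2}\bigl(1+O(n^{-1})\bigr).
\end{equation}
\item[(ii)] The order is infinite if and only if $c=0$ and $X$ is symmetric.
\end{enumerate}
\end{theorem}

For $m=3$, formula \eqref{asy} agrees with \eqref{first}. The second theorem
describes the possible orders.

\begin{theorem}\label{T:order}
Fix a rational number $a$, a residue class and a reduced threshold $c$.
\begin{enumerate}
\item[(i)] If a bounded step with $\max X-\min X=d$ has finite order $2k+3$,
then $k<4d(2d+1)$.
\item[(ii)] For every odd $m\ge3$ and either sign, there is a bounded step with
values in $a+\Z$ and rational probabilities that has order $m$ and for which
$M_m$ has that sign.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{S:proofs}. We first record a
consequence for medians.

\begin{corollary}\label{C:median}
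If a step $X$ is not symmetric, then for all large $n$ the sum $S_n$ has a
unique median, and this median depends only on $n$ modulo $b$.
\end{corollary}

\begin{proof}
Fix a class, and let $c$ range over $\Lambda+\frac12$. Then
$T_n(c)=1-2\P(S_n<c)$ is nonincreasing in $c$. By \eqref{M3} and \eqref{asy},
there are $c'<c''$ such that $T_n(c')>0>T_n(c'')$ for large $n$. By
Theorem~\ref{T:tilt}, at each of the finitely many thresholds between them,
$T_n(c)$ eventually has a fixed nonzero sign. Hence there is a fixed $c$ with
$T_n(c)>0>T_n(c+1)$ for large $n$, and then $c+\frac12$ is the only median.
\end{proof}

For earlier work on medians of sums, see Hall \cite{Hall}. For binomial
distributions with rational parameter $p\ne\frac12$, uniqueness of the median
for every $n$ was proved by Nowakowski \cite{Nowakowski}.

\section{Rolling dice}\label{S:dice}

\begin{proof}[Proof of Theorem~\ref{T:dice}]
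The variable $X$ in \eqref{normalize} is a bounded step that is not symmetric,
the denominator $b$ divides $\beta$, and $T_n=T_n(c_n)$. Part (i) therefore
follows from Theorems~\ref{T:tilt} and~\ref{T:order}(i), since
$4d(2d+1)\le12d^2$.

For (ii), put $\bar c:=-\E X^3/(6\sigma^2)$. In each class with $c_n\ne\bar c$,
the eventual sign of $T_n$ is that of $\bar c-c_n$, by \eqref{M3} and
\eqref{asy}. If $\bar c\ne0$, then at most one class modulo $b$ has
$c_n=\bar c$. If $\bar c=0$, there may be two, corresponding to $\{na\}=0$ and
$\{na\}=\frac12$, but \eqref{czero} and \eqref{asy} show that they have the same
eventual sign. Thus all classes with $c_n=\bar c$ share one nonzero eventual
sign. We obtain $c_*$ by moving $\bar c$ slightly in the direction of this sign.
If there is no such class, take $c_*=\bar c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:tournament}]
For each pair of dice, either the means differ, or $A-B$ is symmetric, or
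Theorem~\ref{T:dice} applies. The result is then, respectively, eventually a
fixed win or loss, always a draw, or eventually periodic without draws. A common
multiple of the periods is a period for the whole table.
\end{proof}

\begin{example}\label{E:five}
Let $A=\{0,0,0,0,5\}$ and $B=1$, as in the introduction. Then $X=\frac45$ with
probability $\frac15$ and $X=-\frac15$ otherwise, so $\sigma=\frac25$. For
$n\equiv3\pmod5$ we have $c_n=-\frac1{10}$, and \eqref{z} gives
\[
\tau(z)=z-\frac{z^2}{10}+\frac{z^3}{30}-\frac{13z^4}{1500}+O(z^5).
\]
Hence $M_3=0$ and $M_5=-32/46875$. By \eqref{asy},
\[
T_n\sim-\frac{2}{5\sqrt{2\pi}}\,n^{-3/2},\qquad n\equiv3\pmod 5,
\]
so $B$ eventually wins in this class. At $n=8$ the formula gives about
$-0.0071$, while $T_8$ is about $-0.0066$.
\end{example}

\section{Proof of Theorems \ref{T:tilt} and \ref{T:order}}\label{S:proofs}

\subsection{The first nonzero term}

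\begin{proof}[Proof of Theorem~\ref{T:tilt}(i)]
We have $\log F(z)=\frac12\sigma^2z^2+O(z^3)$. Choose a disc about $0$ in which
$\tau$ and $\log F$ are analytic, and which is so small that $|F(z)|<1$ at all
its nonzero points in the double sector
\begin{equation}\label{sector}
|\operatorname{Re}z|\le\tfrac12|\operatorname{Im}z| .
\end{equation}
Since $z(\ii u)=\ii u+O(u^2)$, we can choose $\delta>0$ so that the arc
$\{z(\ii u):|u|\le\delta\}$ lies in the disc and in the double sector. By
\eqref{span}, the part of \eqref{inv} with $|t|\ge\delta$ is exponentially small
in $n$. By \eqref{z}, the remaining part equals
\[
\frac1{\pi\ii}\PV\int F(z)^n\,\frac{\dd z}{z},
\]
taken along that arc.

Put $\eta:=\operatorname{Im}z(\ii\delta)$. By Cauchy's theorem, we may replace
the portion of the arc from $z(\ii\varepsilon)$ to $z(\ii\delta)$ by three
segments: a horizontal one to the imaginary axis, a vertical one up to
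$\ii\eta$, and a horizontal one to $z(\ii\delta)$. The first segment has length
$O(\varepsilon^2)$ and the integrand on it is $O(1/\varepsilon)$, so its
contribution vanishes as $\varepsilon\to0$. The last segment contributes an
exponentially small term. Treat the lower half of the arc, which is the complex
conjugate of the upper half, in the same way. For some $\rho<1$, we obtain
\begin{equation}\label{line}
T_n(c)=\frac1\pi\int_{-\eta}^{\eta}
\operatorname{Im}\bigl(F(\ii y)^n\bigr)\frac{\dd y}y+O(\rho^n).
\end{equation}

The first odd term of $\log F(z)$ is $M_mz^m$. Thus
$\log F(\ii y)=-\alpha(y)+\ii\theta(y)$, where $\alpha$ and $\theta$ are real
and
\[
\alpha(y)=\tfrac12\sigma^2y^2+O(y^4),\qquad
\theta(y)=(-1)^{k+1}M_my^m+O(|y|^{m+2}).
\]
By decreasing $\delta$, we may assume that $\alpha(y)\ge\sigma^2y^2/4$ for
$|y|\le\eta$. The integrand in \eqref{line} is
$e^{-n\alpha(y)}\sin(n\theta(y))/y$, which equals
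\[
(-1)^{k+1}nM_my^{m-1}e^{-n\sigma^2y^2/2}
+O\Bigl(\bigl(n|y|^{m+1}+n^2|y|^{m+3}+n^3|y|^{3m-1}\bigr)
e^{-n\sigma^2y^2/4}\Bigr).
\]
The integral of the error is $O(n^{-m/2}+n^{3-3m/2})=O(n^{-m/2})$, since
$m\ge3$. In the main term we may extend the integral to $\R$ with an
exponentially small error. Finally,
\[
\int_\R y^{2k+2}e^{-n\sigma^2y^2/2}\dd y
=\sqrt{2\pi}\,(2k+1)!!\,(n\sigma^2)^{-m/2},
\]
and \eqref{asy} follows.
\end{proof}

\subsection{Not all terms vanish}

\begin{proof}[Proof of Theorem~\ref{T:tilt}(ii)]
Suppose first that $c=0$. By \eqref{czero}, the order is infinite exactly when
the entire function $f$ is even, that is, when $X$ is symmetric. It remains to
show that the order is finite when $c\ne0$. Replacing $(X,c)$ by $(-X,-c)$
replaces $F(z)$ by $F(-z)$, so we may assume that $c>0$.

Consider \eqref{z} for all real $t$. Both $z(t)$ and $K(t)$ have the sign of
$t$, so $z'(t)>0$ for $t\ne0$, and also $z'(0)=1$. Thus $z$ is a real analytic
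diffeomorphism from $\R$ onto an interval $(-z_-,z_+)$, where
$0<z_\pm\le\infty$. It follows that $\tau$ and $F=f\circ\tau$ extend to real
analytic functions on this interval.

Since $c>0$ and $H$ is bounded at infinity, $K$ is integrable on $[1,\infty)$.
Hence $z_+<\infty$. Furthermore, for $t>0$,
\begin{equation}\label{ends}
\log\frac{|z(-t)|}{z(t)}=-\frac12\int_0^t\bigl(K(u)+K(-u)\bigr)\dd u
=\int_0^t\sinh(cu)H(u)\dd u .
\end{equation}
The right-hand side is positive and increasing in $t$. Letting $t\to\infty$
shows that $z_->z_+$, so $-z_+$ is an interior point of the interval.

Suppose that the order is infinite. Then $F$ is even near $0$, and by
analyticity
\[
F(z)=F(-z),\qquad 0\le z<z_+ .
\]
Let $z\uparrow z_+$. Then $\tau(z)\to\infty$, so the left-hand side tends to
infinity. The right-hand side tends to the finite value $F(-z_+)$. This is a
contradiction.
\end{proof}

\subsection{How many terms can vanish}
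For the upper bound we count zeros of a rational function on an algebraic curve.
Such counts are familiar from the study of zero-dimensional Abelian integrals;
compare Gavrilov and Movasati \cite{GM}. Here the variable $z$ is in general
transcendental, so we first eliminate it by differentiation.

\begin{proof}[Proof of Theorem~\ref{T:order}(i)]
Let $m=2k+3$. Put $\Psi:=\log F$ and $\Psi_j:=(z\frac{\dd}{\dd z})^j\Psi$, and
define
\begin{equation}\label{UV}
U:=\frac{\Psi_1^2}{\Psi_2},\qquad
V:=\frac{\dd U}{\dd\Psi}=2-\frac{\Psi_1\Psi_3}{\Psi_2^2}.
\end{equation}

We begin with their behaviour at $0$. With $\lambda:=2M_m/\sigma^2\ne0$, we have
\[
\Psi_j=2^{j-1}\sigma^2z^2
\Bigl(e_j(z)+(m/2)^j\lambda z^{m-2}+O(z^{m-1})\Bigr),
\]
where $e_j$ is even and $e_j(0)=1$. Hence $U=\frac12\sigma^2\zeta(z)^2$ for an
analytic function $\zeta(z)=z+O(z^2)$ with $\zeta(z)+\zeta(-z)=O(z^{m-1})$.
Define $z^*$ near $0$ by $\zeta(z^*)=-\zeta(z)$. Then
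\[
U(z^*)=U(z),\qquad z^*=-z+O(z^{m-1}).
\]
The function $V$ is analytic at $0$, and its first odd term is
$-\lambda\frac m2(1-\frac m2)^2z^{m-2}$, which is nonzero. Consequently,
\begin{equation}\label{contact}
V(z)-V(z^*)\quad\text{has a zero of order exactly $m-2$ at $z=0$.}
\end{equation}

Next we show that $U$ and $V$ are rational functions of $w:=e^t$. Primes denote
$\frac{\dd}{\dd t}=w\frac{\dd}{\dd w}$, which does not increase the degree of a
polynomial in $w$. Write $f(t)=e^{x_0t}g(w)$, where $x_0=\min X$ and $g$ is a
polynomial of degree $d$. With $\psi:=\log f$,
\[
\psi'=P/g,\qquad P:=x_0g+g',\qquad \deg P\le d,
\]
and $P(1)=0$ since $\E X=0$. For both kernels in \eqref{K}, we have
$K'/K=Q(w)/(w^2-1)$ for a polynomial $Q$ of degree at most $2$. By \eqref{z},
$z\frac{\dd}{\dd z}=\frac2K\frac{\dd}{\dd t}$. Thus $\Psi_1=2\psi'/K$ and
\[
U=\frac{\psi'}{\psi''/\psi'-K'/K}=\frac{(w+1)P^2}{N},
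\qquad N:=(w+1)(gP'-Pg')-\frac{gQP}{w-1}.
\]
Here $N$ is a polynomial of degree at most $2d+1$. Differentiating once more,
\[
V=\frac{U'}{\psi'}
=\frac{g\,\bigl[\bigl(wP+2(w+1)P'\bigr)N-(w+1)PN'\bigr]}{N^2}.
\]
So, as rational functions of $w$,
\begin{equation}\label{degrees}
\deg U\le2d+1,\qquad \deg V\le4d+2 .
\end{equation}

From now on we regard $U$ and $V$ as functions of $w$, and let $w^*$ correspond
to $z^*$. Write $U=U_1/U_2$ in lowest terms. Since $U$ is not constant,
\[
\frac{U_1(w)U_2(v)-U_1(v)U_2(w)}{w-v}
\]
is a nonzero polynomial, of degree at most $2d$ in each variable. It vanishes on
the analytic arc $v=w^*$ through $(1,1)$, and hence so does one of its
irreducible factors. Let $\Gamma$ be the compact Riemann surface of that factor.
The arc lifts to a neighbourhood of a point of $\Gamma$, at which $w-1$, and
therefore $z$, is a local coordinate.

The functions $w$ and $v$ on $\Gamma$ have degree at most $2d$. By
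\eqref{degrees}, $V(w)-V(v)$ has at most $2\cdot2d(4d+2)$ poles, counted with
multiplicity. By \eqref{contact}, it is not identically zero and has a zero of
order $m-2=2k+1$. It has equally many zeros and poles, so $2k+1\le8d(2d+1)$, as
required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:order}(ii)]
For $x\in a+\Z$, consider the rational vector
\[
\mathbf q(x):=\bigl(q_1(x),q_3(x),\dots,q_m(x)\bigr)\in\R^{(m+1)/2}.
\]
A nontrivial linear combination of $q_1,q_3,\dots,q_m$ has odd degree, so it
takes both signs on $a+\Z$. The vectors $\mathbf q(x)$ therefore lie in no closed
half-space through the origin, and the convex cone they generate is the whole
space. In particular,
\[
(0,\dots,0,\pm1)-\mathbf q(a)-\mathbf q(a+1)
\]
is a nonnegative combination of finitely many of them. By Carath\'eodory's
theorem we may take these vectors linearly independent, and then the
coefficients are rational.

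Add weight $1$ at each of $a$ and $a+1$, and normalize the weights to obtain a
probability distribution. It has mean zero because $q_1(x)=x$, and its support
contains $a$ and $a+1$, so it is the distribution of a step. By construction
$M_j=0$ for odd $j<m$, and $M_m$ has the chosen sign.
\end{proof}

\section{The assumptions}\label{S:examples}

\subsection{Unbounded variables}
The proof of Theorem~\ref{T:tilt}(ii) uses the moment generating function on the
whole real line. Its existence near the origin is not enough.

\begin{example}\label{E:geom}
Let $Y$ be the number of tails before the first head in tosses of a fair coin,
and let $X=Y-1$. Then $S_n\le-1$ exactly when the first $2n-1$ tosses contain at
least $n$ heads, which has probability $\frac12$. So $T_n(-\frac12)=0$ for every
$n$, although $X$ is not symmetric, and the conclusions of
Theorem~\ref{T:tilt}(ii) and Corollary~\ref{C:median} both fail. Here
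$z=e^t-1$ and
\[
F(z)=\frac1{e^t(2-e^t)}=\frac1{1-z^2}.
\]
This function is even. The pole of $f$ at $t=\log2$ is the mirror image of the
point $t=-\infty$.
\end{example}

If we only assume that all moments are finite, the sign of the tilt need not be
eventually periodic. We use the classical device of changing a characteristic
function away from the origin; see \cite[Section XV.2]{Feller}.

\begin{example}\label{E:smooth}
Let $\chi\ne0$ be a smooth complex function supported in $(2,3)$, and write
\[
\chi(u)+\overline{\chi(-u)}=\sum_{x\in\Z}r_xe^{\ii xu},\qquad |u|\le\pi .
\]
The coefficients $r_x$ are real and decrease faster than any power of $|x|$.
Choose an even, nonnegative, rapidly decreasing sequence $(\ell_x)$ with
$\ell_0=1$ whose Fourier series vanishes for $1\le|u|\le\pi$. For instance, take
the normalized squares of the Fourier coefficients of a smooth even bump
function supported in $(-\frac12,\frac12)$. Define
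\[
\P(X=x):=\frac1Z\Bigl(r_x+\sum_{y\in\Z}\ell_{x-y}
\bigl(|r_y|+|r_{-y}|\bigr)\Bigr),\qquad x\in\Z,
\]
where $Z>0$ is a normalizing constant. These numbers are nonnegative, and $X$
has all moments. Its characteristic function is real on $[-1,1]$, so $\E X=0$,
and it equals $\chi/Z$ on $[1,\pi]$. Lemma~\ref{L:inv} gives
\[
T_n(0)=\frac1{\pi Z^n}\int_2^3
\operatorname{Im}\bigl(\chi(u)^n\bigr)\cot(u/2)\dd u .
\]

If $\chi=e^{\ii\omega}\chi_0$ with $\chi_0\ge0$, then
$\sgn T_n(0)=\sgn\sin(n\omega)$. This is not eventually periodic when
$\omega/\pi$ is irrational.

Alternatively, take $\chi(u)=\ii\,h(\log\sin(u/2))$ on $(2,3)$, where $h\ne0$ is
real and smooth, is supported in the interval $(\log\sin1,\log\sin\frac32)$, and
is odd about its midpoint. The integrand vanishes for even $n$. For odd $n$, the
substitution $s=\log\sin(u/2)$ shows that the integral is zero. Thus
$T_n(0)=0$ for every $n$, although $X$ is not symmetric.
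\end{example}

\subsection{Real faces}

\begin{example}\label{E:real}
Let $A$ have $27$ equally likely faces, on which $-5,-2,1,4$ appear $1,10,13,3$
times, respectively. Then $\E A=\E A^3=0$. Let $B$ be uniform on $\{-3,0,3\}$,
and let $T_n^\xi$ be the tilt \eqref{tilt} of $A$ against $\xi B$. We claim
that, for a dense set of real $\xi$, the sign of $T_n^\xi$ is not eventually
periodic.

Let $\xi=u/v$ in lowest terms, where $v>0$ and $3\nmid v$. Then
$X=(vA-uB)/3$ is a step with values in $v/3+\Z$ and $\E X^3=0$. For
$n\equiv1\pmod3$, we have $c_n=-\frac16$ if $v\equiv1\pmod3$, and
$c_n=\frac16$ if $v\equiv-1\pmod3$. By \eqref{first}, $T_n^\xi$ is eventually
positive along these $n$ in the first case, and eventually negative in the
second. For these $n$ the two totals are never equal. Since there are finitely
many outcomes, $T_n^\xi$ is unchanged by a sufficiently small change of $\xi$.

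For each integer $L\ge1$, let $G_L^\pm$ be the interior of the set of $\xi$ such
that $\pm T_n^\xi>0$ for some $n>L$ with $n\equiv1\pmod{3L}$. We have shown that
$G_L^\pm$ contains every reduced fraction with denominator $\equiv\pm1\pmod3$.
Taking powers of $2$ as denominators, we see that both sets are dense. By
Baire's theorem, the intersection of all the sets $G_L^\pm$ is dense.

Take $\xi$ in this intersection. If $\sgn T_n^\xi$ had period $p$ for
$n\ge n_0$, then any multiple $L\ge n_0$ of $p$ would give two such indices,
congruent modulo $p$, with opposite signs. This proves the claim.
\end{example}

\section{Further remarks}\label{S:further}

\subsection{The largest order}
For odd $d\ge3$, let
\[
\P\Bigl(X=j-\frac d2\Bigr)=2^{-d-1}\binom dj\bigl(2+(-1)^j\bigr),
\qquad 0\le j\le d .
\]
The alternating part annihilates all polynomials of degree less than $d$, but
not $x^d$, and the other part is symmetric. So the first nonzero odd moment is
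$\E X^d$, and by \eqref{czero} and \eqref{asy} the tilt at $0$ has
$k=(d-3)/2$. The largest possible $k$ thus grows at least linearly and at most
quadratically in $d$. We do not know its true rate of growth.

There is also a bound that depends only on the number $s$ of distinct values of
$X$. For each of the two kernels, $M_j=\sum_{i=1}^sp_iq_j(x_i)$ is a polynomial
in $c$, the values $x_i$ and their probabilities $p_i$. By Hilbert's basis
theorem, the ideal generated by the $M_j$ with $j$ odd is generated by those
with $j\le m(s)$, for some $m(s)$. If these vanish, then all odd modified
moments vanish. Hence every finite order is at most $m(s)$.

\subsection{Finding the winner for every $n$}
The aim in \cite{BGGH} is to determine the sign of $T_n$ for all $n$, by
combining an error bound with a finite computation. For dice with rational
probabilities this can now always be done. Unequal means are handled by
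Chebyshev's inequality, and symmetry can be checked directly. In the remaining
case, the modified moments are rational, and Theorem~\ref{T:order}(i) bounds how
many must be computed in each class. The constants in the proof of
Theorem~\ref{T:tilt}(i) are bounds for explicit analytic functions on compact
sets, so they can be computed too. This gives an $n_0$ beyond which the sign is
that of the main term in \eqref{asy}. The finitely many earlier tilts can be
evaluated exactly.

\end{document}
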